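\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\divo}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Id}{Id}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\La}{\Lambda}
\newcommand{\HH}{\mathcal{H}^1}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
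\newcommand{\abs}[1]{\lvert #1\rvert_0}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\uC}{u^{\rm C}}
\newcommand{\HC}{H^{\rm C}}
\newcommand{\GC}{G^{\rm C}}

\begin{document}

\begin{center}
{\Large A Short Proof of the Far-Field Expansion for Crystalline Defects}\\[0.5cm]
Claude. Autonomous unpublished manuscript\\[0.8cm]
\end{center}

\begin{abstract}
Braun, Hudson and Ortner proved that the displacement around a point defect or a screw dislocation in a nonlinear lattice model can be expanded, to any order, in continuum correctors and discrete multipoles. We give a short, self-contained proof of this result, with the same corrector equations and the same remainder estimates. One elementary convolution lemma supplies both the multipoles and the correctors. Only first differences of the unknown displacement are estimated, because the bounds on higher differences follow by truncating a longer expansion. For point defects, the argument also needs fewer derivatives of the site potential.
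\end{abstract}

\section{Introduction}
A defect in a crystal displaces atoms far away from its core. To leading order this displacement is described by linear elasticity: a point defect acts as a force dipole \cite{E56}, and a dislocation carries the Volterra field \cite{HL82}. The terms beyond leading order reflect the nonlinearity of the interaction and the discreteness of the lattice. They determine how accurately a defect can be simulated in a finite cell.

Ehrlacher, Ortner and Shapeev \cite{EOS16} justified the leading-order picture for atomistic equilibria, and Braun, Buze and Ortner \cite{BBO19} went further for symmetric screw dislocations. The expansion to all orders is due to Braun, Hudson and Ortner \cite[Theorems 3.1 and 3.5]{BHO22}. (We follow the numbering of the 2021 arXiv version.) It has since been used to construct boundary conditions for point defects \cite{BOWZ22} and for dislocations \cite{WBWZ25}, where a version for edge dislocations is also given. A higher-order term for a crack is found in \cite{BB24}, and the force balance condition behind the dislocation estimates of \cite{EOS16} is examined in \cite{BH26}.

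Here we give a simpler proof of the two expansion theorems of \cite{BHO22}. No result of the atomistic papers above is used, not even the leading-order decay. We rely only on textbook facts about the Fourier transform and fundamental solutions.

\subsection{Methodology}
The proof in \cite{BHO22} rests on a linear theory with several stages. Forces with vanishing moments are put into iterated divergence form by means of symmetric tensors. The Green's function representation is summed by parts on separate regions, and moments are matched with multipole coefficients. The construction is then adapted to the continuum. The nonlinear induction starts from the higher regularity theory of \cite{EOS16}, and carries all differences of the remainder up to order $J$, each with its power of the logarithm. Two observations make these steps unnecessary.
\begin{itemize}
\item \emph{Expand the kernel rather than the force.} Newton's interpolation formula, applied to the Green's function, produces the discrete multipoles with explicit coefficients and a remainder that can be estimated in absolute value. With Taylor's formula in its place, the same lemma solves the corrector equations.
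\item \emph{Finite differences are bounded operators.} We expand as far as the regularity of the potential allows, and estimate only the first difference of the remainder. This remainder is so small that its higher differences need no further gain. After truncation at order $p$, the sharp rates come from the discarded terms, which are explicit. In particular, the nonlinear equation is never differentiated, and logarithms need not be counted in the intermediate remainders.
\end{itemize}

Several ingredients are borrowed. The hierarchy of equations, the alternation between correctors and multipoles, and the use of homogeneity to keep earlier terms fixed come from \cite{BHO22}. The Fourier expansion of the Green's function is a shortened form of the argument in \cite{MR02,BHO22}, and the absorption argument in Lemma~\ref{lem:leading} follows \cite{EOS16}. Subtracting a Taylor polynomial from a kernel is classical in potential theory; see, e.g., \cite{McO79}. Improving an estimate by first expanding further is a familiar device for lattice Green's functions \cite[Chapter 4]{LL10}, \cite[\S 6]{BHO22}. Our point is that it can be applied to the nonlinear equilibrium itself, without any extra regularity of the potential.

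\subsection{Outline}
In \S\ref{sec:general} we fix the model, state the linear results and define the corrector equations. The expansion theorems are stated in \S\ref{sec:defects} and discussed in \S\ref{sec:conclusions}. The decay estimates are proved in \S\ref{sec:decay}, the Green's function is treated in \S\ref{sec:green}, which is independent of \S\ref{sec:decay}, and the expansion theorems are proved in \S\ref{sec:proofs}.

\section{General Results}\label{sec:general}

\subsection{Models and Notation}

\paragraph{The atomistic model.}
Let $\La\subset\R^d$, $d\ge2$, be a Bravais lattice with a chosen basis. By a linear change of variables we may assume that $\La=\Z^d$ with the basis $e_1,\dots,e_d$. This preserves decay rates and homogeneity, and only multiplies the continuum equations below by a constant. Let $\Rc=-\Rc\subset\La\setminus\{0\}$ be a finite set generating $\La$. For $u\colon\La\to\R^N$ and $B\colon\La\to\R^{N\times\Rc}$ put
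\[
D_\rho u(\ell)=u(\ell+\rho)-u(\ell),\qquad Du=(D_\rho u)_{\rho\in\Rc},\qquad \Div B=-\sum_{\rho\in\Rc}D_{-\rho}B_\rho ,
\]
and let $\HH=\{u: Du\in\ell^2\}$. We write $D^j$ for the $j$-fold iterate of $D$. We also write $D_i=D_{e_i}$, and $D^\alpha=D_1^{\alpha_1}\cdots D_d^{\alpha_d}$ for a multi-index $\alpha$. Each $D_\rho$ is a finite linear combination of translates of the $D_i$, and conversely. Hence decay estimates for $D^ju$ and for $(D^\alpha u)_{|\alpha|=j}$ are equivalent, and
\begin{equation}\label{eq:div}
\Div B=\sum_{i=1}^dD_i\tilde B_i ,
\end{equation}
where each $\tilde B_i$ is a finite linear combination of translates of the $B_\rho$. Further differences never worsen a decay estimate, because
\begin{equation}\label{eq:bounded}
|D^ju(\ell)|\le C_j\max_{|z|\le C_j}|u(\ell+z)| .
\end{equation}

The energy is formally $\mathcal E(u)=\sum_\ell V(Du(\ell))$, with $V\in C^K(\R^{N\times\Rc})$ and $K\ge3$. The point symmetry of $V$ assumed in \cite{BHO22} will not be needed. Set $\CC=\nabla^2V(0)$ and
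\[
\Nc(F)=\nabla V(F)-\nabla V(0)-\CC F,\qquad Q(F)=\sum_{k=2}^{K-1}\frac1{k!}\nabla^{k+1}V(0)[F]^k .
\]
For $F,F'$ in a bounded set,
\begin{equation}\label{eq:NQ}
|\Nc(F)|\lesssim|F|^2,\qquad |\Nc(F)-Q(F')|\lesssim|F|^{K-1}+(|F|+|F'|)\,|F-F'| .
\end{equation}

\paragraph{Stability and Green's functions.}
The linearised operator is $H[u]=-\Div(\CC Du)$. We assume throughout that it is stable: there is $c_0>0$ with $(H[u],u)_{\ell^2}\ge c_0\|Du\|_{\ell^2}^2$ for all finitely supported $u$. By Plancherel's theorem, its symbol satisfies
\begin{equation}\label{eq:symbol}
\widehat H(\xi)=\sum_{\sigma,\rho\in\Rc}(e^{-\ii\sigma\cdot\xi}-1)\,\CC_{\sigma\rho}\,(e^{\ii\rho\cdot\xi}-1)\ \ge\ c|\xi|^2\Id
\qquad\text{on }[-\pi,\pi]^d
\end{equation}
for some $c>0$. The lattice Green's function
\[
\G(\ell)=(2\pi)^{-d}\int_{[-\pi,\pi]^d}(e^{\ii\ell\cdot\xi}-1)\,\widehat H(\xi)^{-1}\,d\xi
\]
solves $H[\G]=\delta_0\Id$. Its additive normalisation plays no role.

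With $\partial_\rho=\rho\cdot\nabla$, the operator of continuum linear elasticity is
\[
\HC[u]=-\sum_{\sigma,\rho\in\Rc}\CC_{\sigma\rho}\,\partial_\sigma\partial_\rho u .
\]
Its symbol is $\lim_{t\to0}t^{-2}\widehat H(t\xi)$, so it is elliptic. It therefore has a fundamental solution $\GC$ which is smooth away from $0$, and whose gradient is a homogeneous function of degree $1-d$ \cite[\S 7.1]{H90}. Homogeneity always means positive homogeneity.

\paragraph{Notation for decay.}
Let $\abs{x}=|x|+2$. We write $v=\Ot(|\ell|^{a})$ if $|v(\ell)|\lesssim\abs{\ell}^{a}\log^m\abs{\ell}$ for some $m$. The class $\Sigma^a_m$ consists of the functions that are smooth outside some ball and satisfy there
\[
|\nabla^jv(x)|\le C_j\abs{x}^{a-j}\log^m\abs{x}\qquad\text{for all }j\ge0 .
\]
Note that $\Sigma^a_m\cdot\Sigma^{a'}_{m'}\subset\Sigma^{a+a'}_{m+m'}$. Lattice estimates need only be checked for large $|\ell|$.

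\subsection{Results for the Linearised Equation}
A \emph{multipole field of order at most $q$} is a function
\[
M=\sum_{1\le|\alpha|\le q}D^\alpha\G\,b_\alpha,\qquad b_\alpha\in\R^N .
\]
These are exactly the sums $\sum_{i=1}^q\sum_kb^{(i,k)}:D^i_{\Sc}\G_k$ of \cite{BHO22}. There is no monopole term, and $H[M]$ has finite support.

\begin{theorem}\label{thm:green}
For every multipole field $M$ there are functions $M^{(i)}\in C^\infty(\R^d\setminus\{0\})$, $i\ge1$, homogeneous of degree $2-d-i$, such that for all $L\ge1$ and $j\ge0$,
\begin{equation}\label{eq:green}
\Big|D^j\Big(M-\sum_{1\le i<L}M^{(i)}\Big)\Big|\lesssim\abs{\ell}^{2-d-L-j}.
\end{equation}
Each $M^{(i)}$ is a linear function of the coefficients $b_\alpha$ with $|\alpha|\le i$. In particular, $|D^j\G|\lesssim\abs{\ell}^{2-d-j}$ for $j\ge1$. If $DM=\Ot(|\ell|^{1-d-L})$, then $M^{(i)}=0$ for all $i<L$.
\end{theorem}

The $M^{(i)}$ are the continuum multipoles $u_i^{\rm CMP}$ of \cite{BHO22}. The next result allows part of the force to be given as a divergence, which is why first differences will suffice in the nonlinear problem.

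\begin{theorem}\label{thm:linear}
Let $q,m\in\N_0$. Suppose that $Ds\in\ell^{d/(d-1)}$ and $H[s]=f+\Div B$, where
\[
\abs{\ell}\,|f(\ell)|+|B(\ell)|\lesssim\abs{\ell}^{-d-q}\log^m\abs{\ell}.
\]
Then there is a multipole field $M$ of order at most $q$ with
\[
|D(s-M)|\lesssim\abs{\ell}^{-d-q}\log^{m+1}\abs{\ell}.
\]
\end{theorem}

\subsection{The Corrector Equations}\label{sec:hierarchy}
We write the hierarchy of \cite{BHO22} as a generating series. Let $\uC_i$ and $M^{(i)}$ be smooth fields, with $M^{(0)}=0$, and let $\eps$ be a formal variable. Define $D^\eps$ and $\Div^\eps$ by replacing each $D_\rho$ with $\sum_{j\ge1}\eps^j\partial_\rho^j/j!$, and put
\[
U^\eps=\sum_{i\ge0}\eps^{d-2+i}\uC_i,\qquad \hat u^\eps=\sum_{i\ge0}\eps^{d-2+i}\big(\uC_i+M^{(i)}\big).
\]
The forcing terms $\Sc_q$ are defined by
\begin{equation}\label{eq:series}
-\Div^\eps\big(\CC D^\eps U^\eps+Q(D^\eps\hat u^\eps)\big)=\sum_{q\ge0}\eps^{d+q}\big(\HC[\uC_q]-\Sc_q\big).
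\end{equation}
Thus $\Sc_q$ is a finite sum of terms of two kinds, all with constant coefficients.
\begin{itemize}
\item Terms that are linear in $\nabla^j\uC_i$, where $j\ge3$ and $q=i+j-2$.
\item Terms that are $k$-linear in $\nabla^{j_s}(\uC_{i_s}+M^{(i_s)})$, $s=1,\dots,k$. Here $k\ge2$, $j_s\ge1$, $\sum_s j_s\ge k+1$ and $d+q=\sum_s(d-2+i_s+j_s)$, so that
\begin{equation}\label{eq:count}
q\ge\sum_si_s+(k-1)(d-1).
\end{equation}
\end{itemize}
These are the terms collected in the definition of $\Sc_q$ in \cite[\S 7.2]{BHO22}. There $Q$ is cut off at degree $K-J-1$. By \eqref{eq:count}, under the hypotheses of that paper the omitted degrees do not contribute to $\Sc_0,\dots,\Sc_p$.

In every term of $\Sc_q$, the indices of the fields add up to at most $q-1$. Hence $\Sc_0=0$, and $\Sc_q$ depends only on the $\uC_i$ and $M^{(i)}$ with $i<q$. Moreover,
\begin{equation}\label{eq:Sclass}
\nabla\uC_i,\ \nabla M^{(i)}\in\Sigma_i^{1-d-i}\ \text{ for all }i<q
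\quad\Longrightarrow\quad \Sc_q\in\Sigma^{-d-q}_{q-1}.
\end{equation}
If $\uC_0=0$, then all $i_s\ge1$ in a nonzero term of the second kind, and \eqref{eq:count} gives $q\ge d+1$. Therefore
\begin{equation}\label{eq:Svanish}
q\le d\ \text{ and }\ \uC_0=\dots=\uC_{q-1}=0\quad\Longrightarrow\quad\Sc_q=0 .
\end{equation}

\begin{definition}
Let $M$ be a multipole field, with $M^{(i)}$ as in Theorem~\ref{thm:green}. We call $\uC_0,\dots,\uC_q$ \emph{correctors for $M$} if, for $0\le i\le q$,
\begin{equation}\label{eq:PDE}
\nabla\uC_i\in\Sigma_i^{1-d-i}\qquad\text{and}\qquad\HC[\uC_i]=\Sc_i\ \text{ outside a ball}.
\end{equation}
\end{definition}
This property depends on $M$ only through the $M^{(i)}$ with $i<q$.

\section{Far-Field Expansions for Crystalline Defects}\label{sec:defects}

\subsection{Point defects}
As in \cite{BHO22}, the core of a point defect is represented by a finitely supported stress $g\colon\La\to\R^{N\times\Rc}$. An equilibrium satisfies $\delta\mathcal E(\bar u)[v]=(g,Dv)_{\ell^2}$ for all finitely supported $v$, that is,
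\begin{equation}\label{eq:point}
H[\bar u]=\Div\big(\Nc(D\bar u)-g\big)\qquad\text{on }\La .
\end{equation}

\begin{theorem}\label{thm:point}
Let $p\ge0$, $J\ge1$ and $d(K-2)\ge J+p-1$, and let $\bar u\in\HH$ solve \eqref{eq:point}. Then there are a multipole field $M_p$ of order at most $p$ and correctors $\uC_0,\dots,\uC_p\in C^\infty(\R^d)$ for $M_p$, with $\uC_i=0$ for $i\le d$, such that
\[
\bar u=\sum_{i=d+1}^p\uC_i+M_p+r_{p+1},\qquad
|D^jr_{p+1}|\lesssim\abs{\ell}^{1-d-j-p}\log^{p+1}\abs{\ell}\quad(1\le j\le J).
\]
\end{theorem}

\begin{remark}
This contains \cite[Theorem 3.1]{BHO22}, which assumes $K\ge J+2+\max\{0,\lfloor\frac{p-1}d\rfloor\}$. For $J\ge1$, that condition gives $K\ge3$ and $d(K-2)\ge dJ+p-d\ge J+p-1$. For $J=0$ no estimate is claimed there, and one can take all correctors and coefficients to be zero.
\end{remark}

\subsection{Screw dislocations}
Let $d=2$, and let $u_{\rm CLE}$ be the standard linear elastic field of a screw dislocation \cite{HL82}. It jumps by the Burgers vector across a half-line. Its gradient extends smoothly across this cut and is homogeneous of degree $-1$ about the core. We use only that
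\[
\nabla u_{\rm CLE}\in\Sigma^{-1}_0\qquad\text{and}\qquad\HC[u_{\rm CLE}]=0\ \text{ outside a ball}.
\]

In the model of \cite{EOS16,BBO19}, which \cite{BHO22} adopts, $V$ is invariant under slip by the Burgers vector. The jump therefore does not affect the forces, and for large $|x|$ differences of $u_{\rm CLE}$ are read as elastic differences,
\[
D_\rho u_{\rm CLE}(x)=\int_0^1\partial_\rho u_{\rm CLE}(x+t\rho)\,dt .
\]
This convention is implicit in \cite{BHO22}. An equilibrium is a displacement $\bar u\in u_{\rm CLE}+\HH$ with $\delta\mathcal E(\bar u)[v]=0$ for all finitely supported $v$. In particular,
\begin{equation}\label{eq:screw}
H[\bar u]=\Div\Nc(D\bar u)\qquad\text{for all large }|\ell| .
\end{equation}

\begin{theorem}\label{thm:screw}
Let $p\ge0$, $J\ge1$ and $K\ge J+2+p$, and let $\bar u\in u_{\rm CLE}+\HH$ solve \eqref{eq:screw}. Then there are a multipole field $M_p$ of order at most $p$ and correctors $\uC_0=u_{\rm CLE}$ and $\uC_1,\dots,\uC_p\in C^\infty(\R^2)$ for $M_p$, such that
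\[
\bar u=\sum_{i=0}^p\uC_i+M_p+r_{p+1},\qquad
|D^jr_{p+1}|\lesssim\abs{\ell}^{-1-j-p}\log^{p+1}\abs{\ell}\quad(1\le j\le J).
\]
\end{theorem}

This is \cite[Theorem 3.5]{BHO22}, with the case $J=1$ added.

\section{Conclusions and Outlook}\label{sec:conclusions}
Both theorems are truncations of a single expansion, Proposition~\ref{prop:master}, which involves neither $p$ nor $J$. Its length is set by the size $|D\bar u|^{K-1}$ of the Taylor error of $\nabla V$. This explains the regularity assumptions: an additional derivative of $V$ gains one order of decay for a dislocation and $d$ orders for a point defect, and each order can be spent on either $p$ or $J$.

We do not reprove the integral formulas of \cite[\S 6]{BHO22} for the homogeneous kernels, which are useful for computation but are not needed for the expansion. Nor do we treat edge dislocations or cracks. The inequality \eqref{eq:bounded} is available on any lattice with finite interaction range, so the reduction to first differences may be useful for those defects too.

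\section{Proofs: Decay Estimates}\label{sec:decay}
We treat $X=\Z^d$ and $X=\R^d$ together. On $\Z^d$, integrals are sums and $\partial^\alpha$ means $D^\alpha$. Let
\[
\pi_\alpha(y)=\prod_{i=1}^d\binom{y_i}{\alpha_i}\ \text{ on }\Z^d,\qquad
\pi_\alpha(y)=\frac{y^\alpha}{\alpha!}\ \text{ on }\R^d .
\]
In both cases $\partial_i\pi_\alpha=\pi_{\alpha-e_i}$, where a term with a negative index is zero. For a kernel $k$ and a force $f$, define
\[
\mu_\alpha(f)=\int_X\pi_\alpha(-z)f(z)\,dz,\qquad
E_n(k,f)=k*f-\sum_{|\alpha|<n}\partial^\alpha k\;\mu_\alpha(f).
\]

\begin{lemma}\label{lem:kernel}
Let $n,m\in\N_0$ and $0<a\le d$. If $X=\R^d$, assume that $a<d$ and that $k$ is smooth away from $0$. Suppose that $|\partial^\alpha k(x)|\lesssim|x|^{-a-|\alpha|}$ for $x\ne0$ and $|\alpha|\le n$, and that $|f(z)|\lesssim\abs{z}^{-d-n}\log^m\abs{z}$. Then
\[
|E_n(k,f)(x)|\lesssim|x|^{-a-n}\log^{m+1}|x|\qquad\text{for }|x|\ge2 .
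\]
\end{lemma}

\begin{proof}
Fix $x$ and set $R_nk(y)=k(x+y)-\sum_{|\alpha|<n}\pi_\alpha(y)\,\partial^\alpha k(x)$. Then
\[
E_n(k,f)(x)=\int_XR_nk(-z)\,f(z)\,dz .
\]
For $n\ge1$ we have $R_nk(0)=0$ and $\partial_iR_nk=R_{n-1}\partial_ik$. Integrating along a path from $0$ to $y$ that is monotone in each coordinate, and using induction on $n$, we find for $|y|\le|x|/2$ that
\[
|R_nk(y)|\lesssim\abs{y}^n\max_{|\alpha|=n}\ \sup_{|y'|\le|y|}|\partial^\alpha k(x+y')|\lesssim\abs{y}^n|x|^{-a-n}.
\]
So the region $|z|\le|x|/2$ contributes at most a constant times
\[
|x|^{-a-n}\int_{|z|\le|x|}\abs{z}^{-d}\log^m\abs{z}\,dz\lesssim|x|^{-a-n}\log^{m+1}|x| .
\]
On $|z|>|x|/2$ we bound the terms of $R_nk$ separately. For $|\alpha|<n$,
\[
|\partial^\alpha k(x)|\int_{|z|>|x|/2}|z|^{|\alpha|}\,|f(z)|\,dz\lesssim|x|^{-a-n}\log^m|x| .
\]
Splitting the remaining integral at $|z|=2|x|$, we get
\begin{align*}
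\int_{|z|>|x|/2}|k(x-z)|\,|f(z)|\,dz
&\lesssim\frac{\log^m|x|}{|x|^{d+n}}\int_{|y|\le3|x|}|k(y)|\,dy+\int_{|z|>2|x|}\frac{\log^m|z|}{|z|^{a+d+n}}\,dz\\
&\lesssim|x|^{-a-n}\log^{m+1}|x| .\qedhere
\end{align*}
\end{proof}

Suppose also that $|\partial_if|\lesssim\abs{z}^{-d-n-1}\log^m\abs{z}$. Integration by parts gives $\mu_\alpha(\partial_if)=\mu_{\alpha-e_i}(f)$ for $|\alpha|\le n$, since the boundary terms at radius $R$ are $O(R^{-1}\log^mR)$. Consequently
\begin{equation}\label{eq:commute}
\partial_iE_n(k,f)=E_{n+1}(k,\partial_if).
\end{equation}

\paragraph{The continuum equation.}
The lemma solves the corrector equations at once.

\begin{proposition}\label{prop:continuum}
Let $q\ge1$ and $f\in\Sigma^{-d-q}_m$. There is $u\in C^\infty(\R^d)$ with $\HC[u]=f$ outside a ball and $\nabla u\in\Sigma^{1-d-q}_{m+1}$.
\end{proposition}

\begin{proof}
After multiplication by a cutoff, $f$ is smooth on $\R^d$. Since $\GC$ grows at most logarithmically, $u=E_q(\GC,f)$ is well defined. It is smooth and solves $\HC[u]=f$ away from $0$. By \eqref{eq:commute},
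\[
\partial^\beta\partial_iu=E_{q+|\beta|}(\partial_i\GC,\partial^\beta f),
\]
so Lemma~\ref{lem:kernel} with $a=d-1$ gives the estimates. Finally, cut $u$ off near $0$.
\end{proof}

\paragraph{The lattice equation.}
We first represent the strain as a convolution.

\begin{lemma}\label{lem:rep}
Let $H[s]=f+\Div B$ with $Ds,B\in\ell^2$ and $f\in\ell^{3/2}$. With $\tilde B_i$ as in \eqref{eq:div},
\begin{equation}\label{eq:rep}
D_js=D_j\G*f+\sum_{i=1}^dD_iD_j\G*\tilde B_i .
\end{equation}
If moreover $f\in\ell^1$ and $Ds,B\in\ell^{d/(d-1)}$, then $\mu_0(f)=\sum_\ell f(\ell)=0$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:green}, $D\G\in\ell^3$ and $D^2\G\in\ell^2$. So the convolutions converge absolutely and tend to zero at infinity. The difference $v$ of the two sides of \eqref{eq:rep} thus tends to zero, and it solves $H[v]=0$. By \eqref{eq:symbol}, its Fourier transform is a distribution on the torus supported at the origin. Hence $v$ is a polynomial, and so $v=0$.

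For the last claim, note that $f=-\Div(\CC Ds+B)$. Let $\eta_R=\eta(\cdot/R)$, where $\eta\in C_c^\infty(\R^d)$ equals $1$ near $0$. Then $\|D\eta_R\|_{\ell^d}\lesssim1$, and the support of $D\eta_R$ moves to infinity as $R\to\infty$. Summation by parts and H\"older's inequality give $\sum_\ell\eta_Rf\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Since $d/(d-1)\le2$, both parts of Lemma~\ref{lem:rep} apply. As $\mu_0(f)=0$,
\[
M=\sum_{|\alpha|\le q}D^\alpha\G\,\mu_\alpha(f)+\sum_{i=1}^d\sum_{|\alpha|<q}D^{\alpha+e_i}\G\,\mu_\alpha(\tilde B_i)
\]
is a multipole field of order at most $q$. By \eqref{eq:rep},
\[
D_j(s-M)=E_{q+1}(D_j\G,f)+\sum_{i=1}^dE_q(D_iD_j\G,\tilde B_i).
\]
Apply Lemma~\ref{lem:kernel} with $a=d-1$ to the first term and with $a=d$ to the others.
\end{proof}

\begin{remark}
The linear results \cite[Theorems 2.1 and 2.4]{BHO22} are not needed below, but they follow in the same way. Let $u\in\HH$ and $f=H[u]$, and assume that $|D^if|\lesssim\abs{\ell}^{-d-p-i}\log^m\abs{\ell}$ for $0\le i\le\max\{0,j-2\}$. Put $w=u-\sum_{|\alpha|<p}D^\alpha\G\,\mu_\alpha(f)$. By \eqref{eq:rep} and \eqref{eq:commute},
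\[
D_iw=E_p(D_i\G,f),\qquad D^\beta D_iD_{i'}w=E_{p+|\beta|}(D_iD_{i'}\G,D^\beta f)\quad(|\beta|\le j-2).
\]
Lemma~\ref{lem:kernel} gives $|D^jw|\lesssim\abs{\ell}^{2-d-p-j}\log^{m+1}\abs{\ell}$ for $j\ge1$. If the moments of $f$ of order less than $p$ vanish, then $w=u$.
\end{remark}

\section{The Lattice Green's Function}\label{sec:green}
We use the following fact \cite[Theorems 7.1.16 and 7.1.18]{H90}. If a function is smooth on $\R^d\setminus\{0\}$ and homogeneous of degree $a>-d$, then its inverse Fourier transform is smooth on $\R^d\setminus\{0\}$ and homogeneous of degree $-d-a$.

\begin{proof}[Proof of Theorem~\ref{thm:green}]
For the expansion it suffices, by linearity, to consider $D^\alpha\G$ with $|\alpha|\ge1$. Its values are the Fourier coefficients of
\[
\nu(\xi)=\prod_{j=1}^d(e^{\ii\xi_j}-1)^{\alpha_j}\,\widehat H(\xi)^{-1},
\]
which is smooth on the torus away from $0$. By \eqref{eq:symbol}, $t^{2-|\alpha|}\nu(t\omega)$ is smooth in $(t,\omega)\in[0,1]\times\mathbb S^{d-1}$. For any large $T$, Taylor's formula in $t$ gives
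\[
\nu(\xi)=\sum_{|\alpha|\le i<T}\nu_i(\xi)+|\xi|^{T-2}\,\psi\big(|\xi|,\xi/|\xi|\big)\qquad(0<|\xi|\le1).
\]
Here $\psi$ is smooth, and $\nu_i$ is smooth away from $0$, homogeneous of degree $i-2>-d$, and independent of $T$.

Let $\chi$ be a smooth cutoff supported in the unit ball and equal to $1$ near $0$. Then $\nu-\chi\sum_{i<T}\nu_i$ is of class $C^{T-3}$ on the torus, so its Fourier coefficients are $O(|\ell|^{3-T})$. The inverse Fourier transform $\Gamma_i$ of $\nu_i$ is smooth away from $0$ and homogeneous of degree $2-d-i$. That of $(1-\chi)\nu_i$ decays faster than any power, since all sufficiently high derivatives of $(1-\chi)\nu_i$ are integrable. Hence
\[
D^\alpha\G(\ell)=\sum_{|\alpha|\le i<T}\Gamma_i(\ell)+O(|\ell|^{3-T}).
\]
Given $L$ and $j$, take $T\ge L+j+d+1$. By \eqref{eq:bounded}, $D^j$ of the error is $O(|\ell|^{2-d-L-j})$. By homogeneity, the same holds for $D^j\Gamma_i$ when $i\ge L$. This proves \eqref{eq:green} with $M^{(i)}=\sum_{1\le|\alpha|\le i}\Gamma_{i,\alpha}b_\alpha$, where $\Gamma_{i,\alpha}$ is the kernel $\Gamma_i$ belonging to $\alpha$. The choice $L=|\alpha|$, $j=0$ gives the bound on $D^\alpha\G$.

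Finally, let $DM=\Ot(|\ell|^{1-d-L})$, and suppose that $i<L$ is the least index with $M^{(i)}\ne0$. Then $D_jM=\partial_jM^{(i)}+O(|\ell|^{-d-i})$. Evaluate this at $t\ell$ with $t\in\N$, multiply by $t^{d+i-1}$ and let $t\to\infty$. We obtain $\nabla M^{(i)}(\ell)=0$ for all $\ell\in\La\setminus\{0\}$. Lattice directions are dense in the sphere, so $\nabla M^{(i)}=0$. As $M^{(i)}$ has negative degree, it vanishes, which is a contradiction.
\end{proof}

\section{Proofs: Far-Field Expansions}\label{sec:proofs}
We treat both defects together, setting
\[
(\uC_0,\,n,\,\theta)=\begin{cases}(0,\ d(K-2),\ 0)&\text{for a point defect},\\ (u_{\rm CLE},\ K-3,\ 1)&\text{for a screw dislocation},\end{cases}
\]
and $g=0$ for the dislocation. In both theorems the hypothesis on $K$ then reads
\begin{equation}\label{eq:budget}
J+p-1\le n .
\end{equation}

\subsection{The leading order}

\begin{lemma}\label{lem:leading}
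We have $|D(\bar u-\uC_0)|\lesssim\abs{\ell}^{-d}\log^\theta\abs{\ell}$. Consequently, in both cases,
\begin{equation}\label{eq:apriori}
|D\bar u|\lesssim\abs{\ell}^{-1}\qquad\text{and}\qquad|D\bar u|^{K-1}\lesssim\abs{\ell}^{-d-n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $s=\bar u-\uC_0$, $w=|Ds|\in\ell^2$, $B=\Nc(D\bar u)-g$ and $f=H[s]-\Div B$. For a point defect, $f=0$ and $|B|\lesssim w^2+|g|$. For a dislocation, $|B|\lesssim w^2+\abs{\ell}^{-2}$, and $f=-H[u_{\rm CLE}]$ for large $|\ell|$. Since $\HC[u_{\rm CLE}]=0$, Taylor's formula gives $|f|\lesssim\abs{\ell}^{-3}$, and Lemma~\ref{lem:rep} with $d=2$ gives $\mu_0(f)=0$. Lemma~\ref{lem:kernel} then bounds both $D_j\G*f=E_1(D_j\G,f)$ and $\abs{\cdot}^{-2}*\abs{\cdot}^{-2}$ by $C\abs{\ell}^{-2}\log\abs{\ell}$. In both cases, \eqref{eq:rep} therefore yields
\[
w(\ell)\lesssim\abs{\ell}^{-d}\log^\theta\abs{\ell}+\sum_{z\in\La}\abs{\ell-z}^{-d}\,w(z)^2 .
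\]
Let $\omega(R)=\sup_{|\ell|\ge R}w(\ell)$ for $R\ge2$. For $|\ell|\ge2R$, split the sum at $|z|=R$. The inner part is at most $R^{-d}\|w\|_{\ell^2}^2$. Applying the Cauchy--Schwarz inequality to the outer part, we get
\[
\omega(2R)\le CR^{-d}\log^\theta R+C\|w\|_{\ell^2(|z|\ge R)}\,\omega(R).
\]
For large $R$, the coefficient of $\omega(R)$ is at most $2^{-d-1}$. Then $\lambda(R)=R^d\omega(R)/\log^\theta R$ satisfies $\lambda(2R)\le2^dC+\lambda(R)/2$, so it is bounded along powers of $2$. Since $\omega$ is nonincreasing, the first claim follows. It gives $|D\bar u|\lesssim\abs{\ell}^{-d}$ for a point defect and $|D\bar u|\lesssim\abs{\ell}^{-1}$ for a dislocation, and hence \eqref{eq:apriori}.
\end{proof}

\subsection{Higher orders}
We first check that correctors solve the lattice equation approximately. This involves smooth fields only.

\begin{lemma}\label{lem:consistency}
Let $\uC_0,\dots,\uC_q$ be correctors for $M$, and put
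\begin{equation}\label{eq:U}
U=\sum_{i=0}^q\uC_i,\qquad\hat u=U+\sum_{1\le i<q}M^{(i)} .
\end{equation}
Then $\Div\big(\CC DU+Q(D\hat u)\big)=\Ot(|\ell|^{-d-q-1})$.
\end{lemma}

\begin{proof}
Let $L=d+q+1$. If $\nabla v\in\Sigma^{-1}_m$, then Taylor's formula with integral remainder gives
\[
D_\rho v-\sum_{1\le j<L}\frac{\partial_\rho^jv}{j!}\in\Sigma^{-L}_m .
\]
Apply this first to $D$ and then to $\Div$, recalling that $Q$ is a polynomial. Up to sign and an error $\Ot(|\ell|^{-L})$, the expression becomes a finite sum of terms from the left side of \eqref{eq:series}, evaluated at $\eps=1$, with the fields not present in \eqref{eq:U} set to zero. All terms carrying $\eps^{d+i}$ with $i\le q$ occur in this sum, and they cancel by \eqref{eq:PDE}. Each other term carries $\eps^{d+i}$ for some $i>q$ and has size $\Ot(|\ell|^{-d-i})$.
\end{proof}

\begin{proposition}\label{prop:master}
There are a multipole field $M$ of order at most $n$ and correctors $\uC_0,\dots,\uC_{n+1}$ for $M$, with $\uC_i\in C^\infty(\R^d)$ for $i\ge1$, such that
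\[
r=\bar u-\sum_{i=0}^{n+1}\uC_i-M\qquad\text{satisfies}\qquad|Dr|\lesssim\abs{\ell}^{-d-n}\log\abs{\ell}.
\]
For a point defect, $\uC_i=0$ for $i\le d$.
\end{proposition}

\begin{proof}
For $0\le q\le n$, let $(P_q)$ be the statement that there are a multipole field $M$ of order at most $q$ and correctors $\uC_0,\dots,\uC_q$ for $M$ with
\[
D\Big(\bar u-\sum_{i=0}^q\uC_i-M\Big)=\Ot(|\ell|^{-d-q}).
\]
Lemma~\ref{lem:leading} gives $(P_0)$ with $M=0$. Now let $1\le q\le n+1$ and assume $(P_{q-1})$.

\emph{The next corrector.} By \eqref{eq:Sclass} and Proposition~\ref{prop:continuum}, there is $\uC_q$ such that $\uC_0,\dots,\uC_q$ are correctors for $M$. For a point defect and $q\le d$ we take $\uC_q=0$, as \eqref{eq:Svanish} allows. Define $U$ and $\hat u$ by \eqref{eq:U}, and let $s=\bar u-U-M$. By $(P_{q-1})$, the bound on $\nabla\uC_q$ and \eqref{eq:green},
\begin{equation}\label{eq:known}
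|Ds|+|D\bar u-D\hat u|=\Ot(|\ell|^{1-d-q}).
\end{equation}
In particular, $Ds\in\ell^{d/(d-1)}$ and $|D\hat u|\lesssim\abs{\ell}^{-1}$.

\emph{The residual.} For large $|\ell|$, both $H[M]$ and $\Div g$ vanish. So \eqref{eq:point} or \eqref{eq:screw} gives $H[s]=f+\Div B$ there, with
\[
f=\Div\big(\CC DU+Q(D\hat u)\big),\qquad B=\Nc(D\bar u)-Q(D\hat u).
\]
We define $B$ and $f$ at the finitely many remaining sites so that this equation holds everywhere. Lemma~\ref{lem:consistency} bounds $f$, while \eqref{eq:NQ}, \eqref{eq:apriori} and \eqref{eq:known} bound $B$. Together,
\[
\abs{\ell}\,|f|+|B|=\Ot(|\ell|^{-d-q})+O(\abs{\ell}^{-d-n}).
\]

\emph{The next multipoles.} If $q\le n$, Theorem~\ref{thm:linear} provides a multipole field $M'$ of order at most $q$ with
\[
D(s-M')=\Ot(|\ell|^{-d-q}).
\]
If $q=n+1$, the residual is $O(\abs{\ell}^{-d-n})$ with no logarithm. Theorem~\ref{thm:linear}, applied at order $n$ with $m=0$, then provides $M'$ of order at most $n$ with
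\[
|D(s-M')|\lesssim\abs{\ell}^{-d-n}\log\abs{\ell}.
\]
In either case, \eqref{eq:known} shows that $DM'=\Ot(|\ell|^{1-d-q})$. By Theorem~\ref{thm:green}, $(M')^{(i)}=0$ for $i<q$, so $\uC_0,\dots,\uC_q$ are also correctors for $M+M'$. Replacing $M$ by $M+M'$ proves $(P_q)$ if $q\le n$, and the proposition if $q=n+1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:point} and~\ref{thm:screw}]
Take $M$, $\uC_i$ and $r$ from Proposition~\ref{prop:master}. By \eqref{eq:budget}, $p\le n$. Let $M_p$ consist of the terms of $M$ with $|\alpha|\le p$. Then $M_p^{(i)}=M^{(i)}$ for $i\le p$, so $\uC_0,\dots,\uC_p$ are correctors for $M_p$. The remainder is
\[
r_{p+1}=\sum_{i=p+1}^{n+1}\uC_i+\sum_{p<|\alpha|\le n}D^\alpha\G\,b_\alpha+r .
\]
Let $1\le j\le J$. By \eqref{eq:PDE}, Theorem~\ref{thm:green} and \eqref{eq:bounded}, respectively,
\[
|D^j\uC_i|\lesssim\abs{\ell}^{2-d-i-j}\log^i\abs{\ell},\qquad
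|D^jD^\alpha\G|\lesssim\abs{\ell}^{2-d-|\alpha|-j},\qquad
|D^jr|\lesssim\abs{\ell}^{-d-n}\log\abs{\ell}.
\]
Since $i\ge p+1$, $|\alpha|\ge p+1$ and $n\ge j+p-1$, each of these is at most $C\abs{\ell}^{1-d-j-p}\log^{p+1}\abs{\ell}$.
\end{proof}

\end{document}
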